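\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CR}{{\cal C}}
\newcommand{\ER}{{\cal E}}
\newcommand{\FR}{{\cal F}}
\newcommand{\HR}{{\cal H}}
\newcommand{\KR}{{\cal K}}
\newcommand{\SR}{{\cal S}}
\newcommand{\pf}[1]{\noindent{\bf Proof#1:} }
\newcommand{\epf}{\hfill$\bullet$\medskip}

\begin{document}

\title{Existence of an Optimal Control for Nonlinear Cost Functionals
without Convexity in $z$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract} We minimize the initial value of a backward stochastic
differential equation whose data depend on a controlled, possibly degenerate
diffusion. The driver is an arbitrary Lipschitz function of $(y,z)$. The
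coefficients may depend on the path of the state; in the state variable, those of
the forward equation are only continuous and the costs are only lower
semicontinuous. We show that an optimal relaxed control always exists, and that an
ordinary optimal control exists as soon as the classical Filippov condition holds
for each frozen value of the gradient variable. This removes the joint convexity
in the control and in $z$ required by Buckdahn, Labed, Rainer and Tamer. For
state-independent coefficients our condition is also necessary, in a sense made
precise below. Along every optimal control the orthogonal martingale vanishes, and
in the Markovian case there is an optimal feedback. The proof rests on a
penalization and on a representation lemma for Lipschitz functionals of It\^o
processes, which excludes oscillations of $Z$.

\section{Introduction}

We study the controlled forward-backward system
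\begin{equation}\label{sys}
\left\{\begin{array}{l}
dX_s=b(s,X,u_s)ds+\sigma(s,X,u_s)dW_s,\\
dY_s=-f(s,X,Y_s,Z_s,u_s)ds+Z_sdW_s+dM_s,\quad s\in[t,T],\\
X=x\mbox{ on }[0,t],\quad Y_T=\Phi(X),\quad M_t=0,\quad\langle M,W\rangle=0.
\end{array}\right.
\end{equation}
The filtration may be larger than that of the Brownian motion $W$, and $u$ takes
its values in a compact metric space $U$. The quantity to be minimized is $Y_t$.
Cost functionals defined by a backward stochastic differential equation (BSDE) go
back to Duffie and Epstein \cite{de} and Peng \cite{peng92}.

When $f$ is free of $(y,z)$, the existence question was settled by El Karoui,
Nguyen and Jeanblanc \cite{enj} and by Haussmann and Lepeltier \cite{hl}.
Continuity assumptions give an optimal relaxed control, and Filippov's convexity
condition turns it into an ordinary one. Drivers depending on $z$ were treated by
Buckdahn, Labed, Rainer and Tamer \cite{blrt}. For bounded Lipschitz Markovian
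data they obtain an optimal control under an assumption $(H)$ of convexity in the
control and in $z$ jointly. This assumption is strong: if $\sigma$ is the identity
and $f=g(z)+h(v)$, it forces $g$ to be affine on the whole relevant range of $z$
(Proposition \ref{compH}).

Later work went in two directions. Bahlali, Gherbal and Mezerdi \cite{bgm} and
Baghery, Khelfallah, Mezerdi and Turpin \cite{bkmt} use direct compactness
arguments. These allow more general criteria and, in \cite{bkmt}, continuous
coefficients, but they need a driver independent of $z$. The method of \cite{blrt}
was carried over to coupled systems by Bahlali, Kebiri, Mezerdi and Mtiraoui
\cite{bkmm}, who keep the joint convexity, and to degenerate coupled systems in
\cite{bkm}. The obstacle is that the processes $Z$ along a minimizing sequence
converge a priori only weakly, which is not enough to pass to the limit in $f$.

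Our purpose is to show that no convexity in $z$ is needed, and to do so under
regularity assumptions of the kind used for the classical problem. We only ask
that the sets
\[
\KR(s,x,y,p)=\big\{\big((\sigma\sigma^*)(s,x,v),\,b(s,x,v),\,\rho\big)\ \big|\
v\in U,\ \rho\ge f(s,x,y,\sigma^*(s,x,v)p,v)\big\}
\]
be convex for each \emph{fixed} $p$. If $f$ is free of $z$, this is the classical
condition. Without any convexity we obtain an optimal relaxed control. We also
treat coupled systems whose Hamilton--Jacobi--Bellman equation has a Lipschitz
viscosity solution. Throughout, $Y$ is scalar, $U$ is compact, $f$ is Lipschitz in
$(y,z)$, and the probability space is part of the control.

As in \cite{blrt}, we approximate the problem and regard $Z$ as an additional
control. Our approximation is a penalization from below, with Lipschitz value
functions $V_j$. The main point is that, in the weak limit, $V_j(\cdot,X)$ is
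still a Lipschitz functional of the state. Its martingale part is therefore an
integral with respect to that of $X$ (Lemma \ref{lip}), and a computation of
brackets then shows that $Z$ has not oscillated. Lemma \ref{lip} is in the spirit
of Clark's formula; related decompositions are known for $C^{0,1}$ functions
\cite{gr}, for $C^{0,1}$ path functionals \cite{blt}, and for Lipschitz functions
in dimension one \cite{low}. The dynamic programming and Doob--Meyer arguments of
Section 3 adapt ideas of Peng \cite{peng92,peng99} and of Possama\"{\i}, Tan and
Zhou \cite{ptz}. The use of a mimicking theorem to produce feedbacks is known for
linear costs, see for instance \cite{lacker}.

Section 2 contains the statements and some facts on BSDEs. The penalized problems
are studied in Section 3. In Section 4 we pass to the limit and prove the main
results. Section 5 compares our condition with $(H)$ and shows that it is sharp.

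\section{Notations, preliminaries and main theorem}

Let $\CR=C([0,T];\R^d)$ and $\|x\|_s=\sup_{r\le s}|x_r|$. A function of
$(s,x)\in[0,T]\times\CR$ is non-anticipative if it depends on $x$ only through
$x_{\cdot\wedge s}$. We write $a=\sigma\sigma^*$, $q(\phi)=\int\phi\,dq$, $A^+$
for the pseudo-inverse of a matrix $A$, and $\bar B_\ell$ for the closed ball of
radius $\ell$ in $\R^d$. The functions $b$, $\sigma$, $f$ are Borel and
non-anticipative, with values in $\R^d$, $\R^{d\times m}$, $\R$. We assume, for
some constants $C_0$, $L$ and $\gamma\ge1$:
\begin{itemize}
\item[(A1)] $b$ and $\sigma$ are continuous in $(x,v)$, and
$|b(s,x,v)|,|\sigma(s,x,v)|\le C_0(1+\|x\|_s)$.
\item[(A2)] $f$ is lower semicontinuous in $(x,v)$ and $L$-Lipschitz in $(y,z)$,
and $\Phi$ is lower semicontinuous. Moreover
$-C_0(1+\|x\|_s)\le f(s,x,0,0,v)\le C_0(1+\|x\|_s)^\gamma$, and $\Phi$ satisfies
the same bounds with $s=T$.
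\end{itemize}
The data are called Markovian if $b,\sigma,f$ depend on $x$ only through $x_s$,
and $\Phi$ only through $x_T$.

A reference system on $[t,T]$ is a filtered probability space satisfying the usual
conditions and carrying an $m$-dimensional Brownian motion $W$. The
$\sigma$-field $\FR_t$ need not be trivial. As usual, $\SR^2$ denotes the adapted
c\`adl\`ag processes with square integrable supremum, and $\HR^2$ the predictable
processes in $L^2(ds\otimes dP)$. An \emph{admissible control} from $(t,x)$
consists of a reference system, a progressively measurable $U$-valued process $u$
and a solution $X$ of the forward equation in (\ref{sys}). Such controls exist by
Skorokhod's existence theorem, and $E[\|X\|_T^n|\FR_t]\le C_n(1+\|x\|_t)^n$ for
all $n\ge1$. The BSDE then has a unique solution with $Y\in\SR^2$, $Z\in\HR^2$ and
$M$ a square integrable martingale (see \cite{epq,bptz}).

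The \emph{value} $V(t,x)$ is the largest constant such that $Y_t\ge V(t,x)$ a.s.\
for all admissible controls. A control is \emph{optimal} if $Y_t=V(t,x)$ a.s. Our
convexity assumption is
\[
(C)\qquad\KR(s,x,y,p)\mbox{ is convex for all }
(s,x,y,p)\in[0,T]\times\CR\times\R\times\R^d .
\]

\begin{theorem}\label{main}
Assume (A1), (A2) and $(C)$, and let $(t,x)\in[0,T]\times\CR$.

1) There exists an optimal control. The function $V$ is lower semicontinuous.

2) For every optimal control we have $M=0$, $Y_s=V(s,X)$ for all $s\in[t,T]$, and
$Z_s=\sigma^*(s,X,u_s)p_s$ for some predictable process $p$.

3) If the data are Markovian, there is an optimal control with
$u_s=\bar u(s,X_s)$ and $p_s=\bar p(s,X_s)$, where $\bar u$ and $\bar p$ are Borel
functions (which may depend on $(t,x)$).
\end{theorem}

To relax the problem, finite mixtures are sufficient. Let $n=d(d+3)/2+2$. The
\emph{relaxed problem} is problem (\ref{sys}) with an $nm$-dimensional Brownian
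motion, controls $(\lambda_i,v_i)_{i\le n}$ such that $v_i\in U$,
$\lambda_i\ge0$, $\sum\lambda_i=1$, and coefficients
\[
\tilde b=\sum_i\lambda_ib(s,x,v_i),\quad
\tilde\sigma=\big(\sqrt{\lambda_i}\,\sigma(s,x,v_i)\big)_{i\le n},\quad
\tilde f=\sum_{\lambda_i>0}\lambda_if\big(s,x,y,z_i/\sqrt{\lambda_i},v_i\big).
\]
It contains the original problem (take $\lambda_1=1$), so its value satisfies
$\tilde V\le V$.

\begin{corollary}\label{relax}
Under (A1) and (A2) alone, all the conclusions of Theorem \ref{main} hold for the
relaxed problem.
\end{corollary}

For Lipschitz Markovian data, $(C)$ can be localized and the system may be
coupled. In the next assumption $x\in\R^d$.
\begin{itemize}
\item[(A3)] The functions $b(s,x,y,z,v)$, $\sigma(s,x,y,v)$, $f(s,x,y,z,v)$ and
$\Phi(x)$ are continuous, and Lipschitz in $(x,y,z)$ uniformly in $(s,v)$.
\end{itemize}
In the definition of $\KR$, both $b$ and $f$ are now evaluated at
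$(y,z)=(y,\sigma^*p)$. The associated equation, with $w(T,\cdot)=\Phi$, is
\begin{equation}\label{hjb}
\partial_sw+\inf_{v\in U}\Big\{\tfrac12{\rm tr}\big(a(s,x,w,v)D^2w\big)
+b(s,x,w,\sigma^*Dw,v)\cdot Dw+f(s,x,w,\sigma^*Dw,v)\Big\}=0 .
\end{equation}
In the decoupled case, where $b$ and $\sigma$ are free of $(y,z)$, we use two
known facts \cite{peng92,bl}. The value $V^0$ of the problem posed on the Wiener
space is a continuous viscosity solution of (\ref{hjb}), Lipschitz in $x$. And
continuous viscosity sub- and supersolutions of polynomial growth satisfy the
comparison principle.

\begin{theorem}\label{coupled}
Assume (A3).

1) In the decoupled case, $\tilde V=V=V^0$.

2) Let $w$ be a continuous viscosity solution of (\ref{hjb}) which is
$\ell$-Lipschitz in $x$. Suppose that $\KR(s,x,w(s,x),p)$ is convex for all
$(s,x)$ and all $|p|\le\ell$. Then, for every $(t,x)$, the coupled system
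(\ref{sys}) has a solution, on some reference system, with a Borel feedback
control $u_s=\bar u(s,X_s)$, $M=0$ and $Y_s=w(s,X_s)$.
\end{theorem}

In the decoupled case we may take $w=V$, and the feedback in 2) is optimal. This
contains the existence theorem of \cite{blrt}, by Proposition \ref{compH}. In the
coupled case, 2) says that the value is attained whenever the value function is a
Lipschitz viscosity solution. We do not prove this last property; it is
established in \cite{lw} under monotonicity assumptions and in \cite{bkmm} under
ellipticity.

\medskip
We now collect what we need about BSDEs. Let $g(s,\omega,y,z)$ be a driver which
is $L$-Lipschitz in $(y,z)$, with $g(\cdot,0,0)\in\HR^2$, and let $(Y,Z,M)$ solve
the BSDE with driver $g$ and terminal value $\xi\in L^2$. Consider a continuous
process $G\in\SR^2$ such that
\begin{equation}\label{sub}
dG_s=-g(s,G_s,Z'_s)ds+Z'_sdW_s+dR_s,
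\end{equation}
where $Z'\in\HR^2$ and $R$ is continuous and adapted, with $R_t=0$ and square
integrable total variation. We call $G$ a \emph{$g$-subsolution} if $R$ is
increasing. The usual linearization gives
\begin{equation}\label{lin}
Y_s-G_s=E\Big[\Gamma_{s,T}(\xi-G_T)+\int_s^T\Gamma_{s,r}dR_r\,\Big|\,\FR_s\Big],
\end{equation}
where $\Gamma_{s,s}=1$ and $d\Gamma_{s,r}=\Gamma_{s,r}(\mu^0_rdr+\mu_rdW_r)$ with
$|\mu^0|,|\mu|\le L$. The horizon $T$ may be replaced by a stopping time. For
every real $k$,
\[
E\big[\sup_{r\ge s}\Gamma_{s,r}^k\,\big|\,\FR_s\big]\le C_k,\qquad
E\sup_{s\le r\le s+\delta}|\Gamma_{s,r}-1|^2\le C\delta .
\]
Next, let $D\in\SR^2$ satisfy $dD=h\,ds+\zeta\,dW+dM-dR$, with $\zeta\in\HR^2$,
$M$ and $R$ as above, $R$ increasing, and $|h|\le\phi+L|\zeta|$. Then
\begin{equation}\label{est}
E\Big[\int_t^T|\zeta|^2ds+M_T^2+R_T^2\Big]\le
C\,E\Big[\sup_s D_s^2+\int_t^T\phi^2ds\Big].
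\end{equation}
Indeed, It\^o's formula bounds $E[\int|\zeta|^2+M_T^2]$ by
$E[D_T^2+2\sup|D|(\int|h|+R_T)]$. The equation bounds $ER_T^2$ by
$CE[\sup D^2+\int(\phi^2+|\zeta|^2)+M_T^2]$, and Young's inequality concludes.

\begin{lemma}\label{mono}
Let $G^j$ be $g$-subsolutions, with associated processes $(Z^j,R^j)$ and with
$G^j_T\le\xi$. Put $\Theta_j=\xi-G^j_T+R^j_T$.

1) $E\sqrt{\Theta_j}\le C(E[Y_t-G^j_t])^{1/2}$, where $C$ depends only on $L$ and
$T$.

2) If $\sup_{j,s}|G^j_s|\in L^2$ and $\Theta_j\to0$ in probability, then $M=0$,
$G^j\to Y$ in $\SR^2$ and $Z^j\to Z$ in $\HR^2$.
\end{lemma}

\pf{} 1) By (\ref{lin}), $E[\Theta_j\inf_r\Gamma_{t,r}]\le E[Y_t-G^j_t]$. Apply
the Cauchy--Schwarz inequality.

2) Let $D^j=Y-G^j$. By (\ref{est}) the sequence $(\Theta_j)$ is bounded in $L^2$,
so it tends to $0$ in $L^{3/2}$. By (\ref{lin}) and H\"older's inequality,
$0\le D^j_s\le CE[\Theta_j^{3/2}|\FR_s]^{2/3}$. Doob's inequality shows that
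$\sup_sD^j_s\to0$ in probability, hence in $L^2$ by domination. A second
application of (\ref{est}) gives $Z^j\to Z$ and $M=0$. \epf

\section{A Penalized Control Problem}

We begin with the representation lemma on which the proof is based.

\begin{lemma}\label{lip}
Let $X=x$ on $[0,t]$ and $dX=\beta\,ds+\alpha\,dW$ on $[t,T]$, where
$\alpha,\beta\in\HR^2$ and $W$ is a Brownian motion of any dimension. Let $G$ be a
Borel functional with $|G(s,x')-G(s,x'')|\le\ell\|x'-x''\|_s$. Suppose that
\[
G(s,X)=G(t,x)+A_s+S_s,\qquad s\in[t,T],
\]
where $S$ is a continuous square integrable martingale, $S_t=0$, and $A$ is
continuous and adapted with square integrable total variation. Then
$dS=p\cdot\alpha\,dW$ for some predictable process $p$ with $|p|\le\ell$.
\end{lemma}

\pf{} Let $(s_i)$ be the dyadic partition of $[t,T]$ with mesh $\delta$, and let
$\Delta_i$ denote the increment over $[s_i,s_{i+1}]$. Choose step processes
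$\alpha^\delta$, with $\FR_{s_i}$-measurable value $\alpha_i$ on
$(s_i,s_{i+1}]$, which converge to $\alpha$ in $\HR^2$. Put
\[
X^i_r=X_{r\wedge s_i}+\alpha_i(W_{r\vee s_i}-W_{s_i}),\qquad
\psi_i=G(s_{i+1},X^i).
\]
By Doob's inequality,
\[
\sum_iE|G(s_{i+1},X)-\psi_i|^2\le
C\ell^2E\int_t^T\big(\delta|\beta|^2+|\alpha-\alpha^\delta|^2\big)ds
\longrightarrow0 .
\]
Also $\sum_iE|\Delta_iA|^2\to0$ by dominated convergence. Hence, for every square
integrable martingale $N$,
\begin{equation}\label{cov}
E[S_TN_T]=\sum_iE[\Delta_iS\,\Delta_iN]
=\lim_{\delta\to0}\sum_iE[\psi_i\,\Delta_iN].
\end{equation}
The variable $\psi_i$ is measurable with respect to $\FR_{s_i}$ and the increments
of $W$ on $[s_i,s_{i+1}]$. It is thus the sum of $E[\psi_i|\FR_{s_i}]$ and of a
stochastic integral with respect to $W$. So (\ref{cov}) vanishes whenever $N$ is
orthogonal to $W$, and therefore $dS=Z\,dW$ for some $Z\in\HR^2$.

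Now take $N=\int e\,dW$, where $e$ is a bounded adapted step process on a fixed
dyadic partition. For small $\delta$ it has a constant value $e_i$ on
$(s_i,s_{i+1}]$. Shifting $W_r$ by $\varepsilon(r-s_i)e_i$ on this interval
changes $\psi_i$ by at most $\ell\varepsilon\delta|\alpha_ie_i|$. Differentiating
the Cameron--Martin formula at $\varepsilon=0$, we get
\[
\big|E[\psi_i\,e_i\cdot\Delta_iW\,|\,\FR_{s_i}]\big|\le\ell\delta|\alpha_ie_i| .
\]
By (\ref{cov}), $E\int Z\cdot e\,ds\le\ell E\int|\alpha e|\,ds$. By density this
holds for all bounded predictable $e$. Consequently, $ds\otimes dP$-a.e., we have
$Z_s\cdot e\le\ell|\alpha_se|$ for all vectors $e$. In particular $Z_s$ is
orthogonal to $\ker\alpha_s$, so $Z_s=\alpha_s^*p_s$ with
$p_s=(\alpha_s^*)^+Z_s$ in the range of $\alpha_s$. Choosing $e$ with
$\alpha_se=p_s$ gives $|p_s|^2\le\ell|p_s|$. \epf

We now let the controller choose the drift and the volatility freely, and we
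penalize their distance from the prescribed ones. Let $\hat U$ be the compact set
of triples $c=(v,\beta,\alpha)\in U\times\R^d\times\R^{d\times m}$ with
$|\beta|,|\alpha|\le C_0$, and let $d_{\hat U}$ be a metric on it. Put
\[
\hat b(s,x,c)=(1+\|x\|_s)\beta,\qquad\hat\sigma(s,x,c)=(1+\|x\|_s)\alpha .
\]
Define $F(s,x,y,z,c)=f(s,x,y,z,v)$ if
$(\hat b,\hat\sigma)(s,x,c)=(b,\sigma)(s,x,v)$, and $F=+\infty$ otherwise. By (A1)
and (A2), $F$ is lower semicontinuous in $(x,c)$. For integers $j\ge C_0$ let
\begin{align*}
f_j(s,x,y,z,c)&=j\wedge\inf_{x',c'}\big\{F(s,x',y,z,c')+j\|x-x'\|_s
+j\,d_{\hat U}(c,c')\big\},\\
\Phi_j(x)&=j\wedge\inf_{x'}\big\{\Phi(x')+j\|x-x'\|_T\big\}.
\end{align*}
These functions are $j$-Lipschitz in $(x,c)$ and satisfy the lower bounds in (A2).
Each $f_j$ is $L$-Lipschitz in $(y,z)$, and $f_j\uparrow F$,
$\Phi_j\uparrow\Phi$. By the projection theorem $f_j$ is Lebesgue measurable in
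$s$. Being continuous in the other variables, it is Borel outside a null set of
times, which we disregard.

Let $V_j$ be the value of the problem with control set $\hat U$ and data
$(\hat b,\hat\sigma,f_j,\Phi_j)$. Its forward equation has Lipschitz coefficients
and does not depend on $j$. We call its admissible controls \emph{free controls}.
An admissible control of the original problem defines a free control with the same
state, along which $F=f$.

\begin{proposition}\label{pen}
1) The functional $V_j$ is continuous, $V_j(T,\cdot)=\Phi_j$, and
$|V_j(s,x)-V_j(s,x')|\le\ell_j\|x-x'\|_s$ for some constant $\ell_j$. Moreover
$V_j\le V_{j+1}\le V$ and $|V_j(s,x)|\le C(1+\|x\|_s)^\gamma$, with $C$
independent of $j$.

2) For every free control $c$ with state $X$, the process $G^j=V_j(\cdot,X)$
satisfies
\begin{equation}\label{dec}
dG^j_s=-f_j(s,X,G^j_s,\hat\sigma^*p^j_s,c_s)ds+p^j_s\cdot\hat\sigma\,dW_s+dK^j_s,
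\qquad\hat\sigma=\hat\sigma(s,X,c_s),
\end{equation}
where $|p^j|\le\ell_j$ and $K^j$ is continuous, increasing and square integrable,
with $K^j_t=0$.
\end{proposition}

\pf{} 1) The monotonicity and the bounds follow from the comparison theorem and
the standard estimates. These estimates also show that two initial paths, which
may be $\FR_s$-measurable, give under the same free control costs satisfying
\begin{equation}\label{stab}
|Y^{s,x}_s-Y^{s,x'}_s|\le\ell_j\|x-x'\|_s\quad\mbox{a.s.}
\end{equation}
So $V_j$ is $\ell_j$-Lipschitz. Let $(x_n)$ be dense in $\CR$. Fix a free control
from $(t,x)$, with state $X$ and cost process $Y$. Its restriction to $[s,T]$,
started from $x_n$, has a cost at least $V_j(s,x_n)$. By (\ref{stab}) and density,
\begin{equation}\label{low}
Y_s\ge V_j(s,X)\quad\mbox{a.s.}
\end{equation}
Let $\ER_{s,s'}[\xi]$ be the value at time $s$ of the BSDE along this control with
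terminal value $\xi$ at time $s'$. We claim that
\begin{equation}\label{dpp}
V_j(s,X)\le\ER_{s,s'}[V_j(s',X)]\quad\mbox{a.s.},\qquad t\le s<s'\le T .
\end{equation}
Let $\varepsilon>0$. For each $n$, some free control from $(s',x_n)$ has a cost at
most $V_j(s',x_n)+\varepsilon$ with positive probability. This event belongs to
the initial $\sigma$-field. Conditioning on it, we obtain a free control
$(\Omega^n,(\FR^n_r),W^n,c^n)$ for which the inequality holds a.s. Choose a
partition $(O_n)\subset\FR_{s'}$ with $\|X-x_n\|_{s'}\le\varepsilon$ on $O_n$. On
the product $\Omega\times\prod_n\Omega^n$, take the usual augmentation of the
filtration equal to $\FR_r$ for $r<s'$ and to
$\FR_{s'}\otimes\bigotimes_n\FR^n_r$ for $r\ge s'$. Keep $(W,c)$ up to time $s'$.
Afterwards, use $c^n$ and the increments of $W^n$ on $O_n$. By (\ref{stab}), the
cost process $Y'$ of this new control satisfies
\[
Y'_{s'}\le V_j(s',X)+(1+2\ell_j)\varepsilon .
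\]
Martingales of the original space remain martingales up to time $s'$, so
$\ER_{s,s'}[V_j(s',X)]$ is unchanged. By (\ref{low}) and comparison,
$V_j(s,X)\le Y'_s\le\ER_{s,s'}[V_j(s',X)]+C_j\varepsilon$. This proves
(\ref{dpp}).

Finally, take a free control with $Y_t\le V_j(t,x)+\varepsilon$ a.s. By
(\ref{low}) and (\ref{dpp}), $\ER_{t,s}[V_j(s,X)]$ lies between $V_j(t,x)$ and
$V_j(t,x)+\varepsilon$. Apply (\ref{lin}) on $[t,s]$ to the constant process
$V_j(s,x_{\cdot\wedge t})$ and let $\varepsilon\to0$. We obtain
\[
|V_j(t,x)-V_j(s,x_{\cdot\wedge t})|\le C_j(1+\|x\|_t)\sqrt{s-t},
\]
so $V_j$ is continuous.

2) Since $f_j\le j$, (\ref{dpp}) shows that $G^j_s+js$ is a continuous
submartingale in $\SR^2$. Both terms of its Doob--Meyer decomposition are
therefore continuous and square integrable. Lemma \ref{lip} gives (\ref{dec}) for
a continuous process $K=K^j$ whose total variation $|K|$ is square integrable.

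It remains to see that $K$ increases. By (\ref{lin}) and (\ref{dpp}),
$E[\int_s^{s'}\Gamma_{s,r}dK_r|\FR_s]\ge0$ for all $s<s'$. Let $O\in\FR_s$, and
apply this on each interval of a uniform partition of $[s,s']$ with mesh $\delta$.
This yields
\[
E[1_O(K_{s'}-K_s)]\ge-C\sum_i\sqrt\delta\,\big(E(\Delta_i|K|)^2\big)^{1/2}
\ge-C\sqrt T\Big(E\sum_i(\Delta_i|K|)^2\Big)^{1/2}\longrightarrow0 .
\]
Thus $K$ is a continuous submartingale of finite variation, hence increasing. \epf

\section{Convergence of the Penalized Control Problems}

Let $\bar V=\sup_jV_j$, so that $\bar V\le V$. An \emph{averaged solution} from
$(t,x)$ is a quadruple $(X,Y,q,p)$ on some filtered space such that $X=x$ on
$[0,t]$, $Y_T=\Phi(X)$ and
\begin{equation}\label{avg}
\left\{\begin{array}{l}
dX_s=q_s(b(s,X,\cdot))ds+dN_s,\qquad d\langle N\rangle_s=q_s(a(s,X,\cdot))ds,\\
dY_s=-q_s\big(f(s,X,Y_s,\sigma^*(s,X,\cdot)p_s,\cdot)\big)ds+p_s\cdot dN_s .
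\end{array}\right.
\end{equation}
Here $q$ and $p$ are predictable, $q_s$ is a probability on $U$, $Y\in\SR^2$, and
$N$ and $\int p\cdot dN$ are continuous square integrable martingales. The
important feature is that $p_s$ is \emph{not} averaged.

We shall use the classical representation theorem \cite[Chap.~II.7]{iw}: if
$d\langle N\rangle=\alpha\alpha^*ds$, then $dN=\alpha\,dW$ for a Brownian motion
$W$ on an extension of the space which preserves martingales.

\begin{proposition}\label{limit}
Under (A1) and (A2), there exists for every $(t,x)$ an averaged solution with
$Y_t=\bar V(t,x)$.
\end{proposition}

\pf{} {\it Step 1: almost optimal controls.} Put
$\eta_j=\bar V(t,x)-V_j(t,x)$, which tends to $0$. For each $k$, choose a free
control $c^k$ with state $X^k$ whose cost in the $k$-th problem is at most
$V_k(t,x)+1/k$ a.s. Let $G^{k,j},p^{k,j},K^{k,j}$ be the processes in (\ref{dec})
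along $c^k$, and let $S^{k,j}$ be the martingale part of $G^{k,j}$. For
$j\le i\le k$ set
\[
\Theta^k_{i,j}=(\Phi_i-\Phi_j)(X^k)+K^{k,j}_T+
\int_t^T(f_i-f_j)(s,X^k,G^{k,j}_s,\hat\sigma^*p^{k,j}_s,c^k_s)ds\ \ge0 .
\]
The process $G^{k,j}$ is an $f_k$-subsolution, and
$\Theta^k_{i,j}\le\Theta^k_{k,j}$. So Lemma \ref{mono} 1) gives
\begin{equation}\label{small}
E\sqrt{\Theta^k_{i,j}}\le C(\eta_j+1/k)^{1/2}.
\end{equation}

{\it Step 2: the weak limit.} Let $\mathbb A=\hat U\times\prod_j\bar B_{\ell_j}$,
a compact metrizable space with points $(c,(\pi^j)_j)$. Let $Q^k$ be the random
measure $ds\,\delta_{(c^k_s,(p^{k,j}_s)_j)}$. It takes its values in the compact
space of measures on $[t,T]\times\mathbb A$ whose first marginal is the Lebesgue
measure. For fixed $j$, all moments of $\|X^k\|_T$ and of $\sup|S^{k,j}|$ are
bounded in $k$, and these processes are tight by Kolmogorov's criterion. Along a
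subsequence, $(X^k,(S^{k,j})_j,Q^k)$ converges in law to some $(X,(S^j)_j,Q)$. We
use the augmented filtration generated by this triple, and write $Q=ds\,Q_s$ with
$(Q_s)$ predictable.

If $\phi(s,x',e)$ is Borel, continuous in $(x',e)\in\CR\times\mathbb A$ and
bounded for bounded $x'$, then
$(x',Q)\mapsto\int_t^\cdot Q_s(\phi(s,x',\cdot))ds$ is continuous for the uniform
norm. By the moment bounds, martingale properties thus pass to the limit, as in
\cite{enj}. With $\hat a=\hat\sigma\hat\sigma^*$, the processes
$N=X-x_t-\int_t^\cdot Q_s(\hat b)ds$ and $S^j$ are continuous square integrable
martingales, and
\begin{equation}\label{br}
d\langle N\rangle=Q_s(\hat a)ds,\qquad
d\langle N,S^j\rangle=Q_s(\hat a\pi^j)ds,\qquad
d\langle S^j\rangle=Q_s(|\hat\sigma^*\pi^j|^2)ds .
\end{equation}
Put $G^j=V_j(\cdot,X)$. By the continuity of $V_j$, the process
\[
K^j_s=G^j_s-G^j_t+\int_t^sQ_r\big(f_j(r,X,G^j_r,\hat\sigma^*\pi^j,c)\big)dr-S^j_s
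\]
is the limit in law of $K^{k,j}$. So it is increasing, and the formula shows that
it is square integrable. In the same way, $\Theta^k_{i,j}$ is a nonnegative
continuous function of the triple. We let $k\to\infty$ in (\ref{small}), and then
$i\to\infty$ by monotone convergence. This gives
$E\sqrt{\Theta_j}\le C\sqrt{\eta_j}$, where
\[
\Theta_j=\Phi(X)-G^j_T+R^j_T,\qquad
R^j_s=K^j_s+\int_t^sQ_r\big((F-f_j)(r,X,G^j_r,\hat\sigma^*\pi^j,c)\big)dr .
\]
In particular $F<\infty$ $Q$-a.e., which means that
$(\hat b,\hat\sigma)=(b,\sigma)$ $Q$-a.e. If $q_s$ is the marginal of $Q_s$ on
$U$, the first line of (\ref{avg}) therefore holds. Moreover $R^j_T\in L^2$ by
(A2).

{\it Step 3: there is no oscillation.} Let $\alpha_s=q_s(a)^{1/2}$, and write
$dN=\alpha\,dB$ for a $d$-dimensional Brownian motion $B$ on an extension. Lemma
\ref{lip} applies to $V_j(\cdot,X)$ on this limit space. It gives
$dS^j=p^j\cdot dN$ for a bounded predictable process $p^j$. By (\ref{br}),
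\[
0=\Big\langle S^j-\int p^j\cdot dN\Big\rangle_T
=\int_t^TQ_s\big(|\hat\sigma^*(\pi^j-p^j_s)|^2\big)ds .
\]
Hence $\hat\sigma^*\pi^j=\sigma^*(s,X,v)p^j_s$ $Q$-a.e., and
\begin{equation}\label{Gj}
dG^j_s=-q_s\big(f(s,X,G^j_s,\sigma^*p^j_s,\cdot)\big)ds+p^j_s\cdot dN_s+dR^j_s .
\end{equation}

{\it Step 4: the limit in $j$.} Consider the driver
$g(s,y,z)=q_s(f(s,X,y,\sigma^*\alpha_s^+z,\cdot))$. We have
$q_s(|\sigma^*e|^2)=|\alpha_se|^2$ for every $e\in\R^d$. It follows that $g$ is
$L$-Lipschitz and that
\[
g(s,y,\alpha_se)=q_s(f(s,X,y,\sigma^*e,\cdot)).
\]
By (\ref{Gj}), the $G^j$ are $g$-subsolutions with respect to $B$, with
$Z^j=\alpha p^j$. They are dominated by $C(1+\|X\|_T)^\gamma$, and
$\Theta_j\to0$ in probability. Let $(Y,Z,M)$ solve the BSDE with data
$(g,\Phi(X))$. By Lemma \ref{mono} 2), $M=0$, $Y_t=\bar V(t,x)$ and
$Z=\lim\alpha p^j$. So $Z=\alpha p$ with $p=\alpha^+Z$, and $(X,Y,q,p)$ is an
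averaged solution. \epf

For an averaged solution, let $k_s=(k^1_s,k^2_s,k^3_s)$ be the triple formed by
the $q_s$-averages of $a$, $b$ and $f$ appearing in (\ref{avg}). In finite
dimension a convex set contains the barycenters of the measures it carries. So,
under $(C)$,
\begin{equation}\label{bary}
k_s\in\KR(s,X,Y_s,p_s)\qquad ds\otimes dP\mbox{-a.e.}
\end{equation}

\begin{lemma}\label{select}
Consider an averaged solution satisfying (\ref{bary}) and $Y_t\le V(t,x)$. On an
extension there is an optimal control $u$ with state $X$, for which the solution
of the BSDE is $(Y,\sigma^*(\cdot,X,u)p,0)$. Moreover $u_s$ is a Borel function of
$(s,X_{\cdot\wedge s},Y_s,p_s,k_s)$, and of $(s,X_s,Y_s,p_s,k_s)$ if the data are
Markovian.
\end{lemma}

\pf{} The conditions $a(s,x',v)=k^1$, $b(s,x',v)=k^2$ and
$f(s,x',y,\sigma^*(s,x',v)p,v)\le k^3$ define a Borel set of points
$(s,x',y,p,k,v)$ with compact $v$-sections. Such a set has a Borel selector
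\cite[Section 28]{kech}. Evaluating the selector along the solution defines $u$.
On an extension $dN=\sigma(s,X,u_s)dW$, so $u$ is admissible with state $X$. The
process $Y$ satisfies (\ref{sub}) for the driver $f(s,X,\cdot,\cdot,u_s)$, with
$Z'=\sigma^*p$ and with a \emph{decreasing} process $R$. If $Y^u$ is the cost
process of $u$, then by (\ref{lin})
\[
0\le Y^u_t-Y_t=E\Big[\int_t^T\Gamma_{t,r}dR_r\,\Big|\,\FR_t\Big]\le0 .
\]
Hence $R=0$, $Y=Y^u$ and $Y_t=V(t,x)$. \epf

\pf{ of Theorem \ref{main}} 1) Proposition \ref{limit} and Lemma \ref{select} give
an optimal control and show that $V=\bar V$. As a supremum of continuous
functions, $V$ is lower semicontinuous.

2) Along an admissible control we have $f_j\le f$. By (\ref{dec}), the processes
$G^j=V_j(\cdot,X)$ are then $f$-subsolutions with $Z^j=\sigma^*p^j$. If the
control is optimal, $Y_t-G^j_t=\eta_j\to0$. The two parts of Lemma \ref{mono} give
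$M=0$, $Y=V(\cdot,X)$ and $Z=\lim\sigma^*p^j$. In particular $Z$ lies in the range
of $\sigma^*$.

3) Now $V(s,x)=V(s,x_s)$. Take an optimal control, and let $\kappa_{s,\xi}(dv,dz)$
be a Borel version of the law of $(u_s,Z_s)$ given $X_s=\xi$. We use the theorem
of Brunick and Shreve \cite[Corollary 3.7]{bs}. It states that an It\^o process
with integrable drift and covariance has the same one-dimensional marginals as
some weak solution of the equation whose drift and covariance are the conditional
expectations of the original ones given the present state.

We apply it to $(X,Y)$. Since $Y_s=V(s,X_s)$, we obtain a continuous process
$(\hat X,\hat Y)$ such that $\hat Y_s=V(s,\hat X_s)$ a.s.\ for each $s$. Write
$\kappa_s=\kappa_{s,\hat X_s}$. The drifts of $\hat X$ and $\hat Y$ are
$\kappa_s(b)$ and $-\kappa_s(f(s,\hat X_s,\hat Y_s,z,v))$. Their martingale parts
$\hat N$ and $\hat S$ satisfy
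\begin{equation}\label{br2}
d\langle\hat N\rangle=\kappa_s(a)ds,\qquad
d\langle\hat N,\hat S\rangle=\kappa_s(\sigma z)ds,\qquad
d\langle\hat S\rangle=\kappa_s(|z|^2)ds .
\end{equation}
The equality of the marginals shows that $\hat Y\in\SR^2$ and that $\hat S$ is
square integrable.

We claim that $\hat S$ is an integral with respect to $\hat N$. By $(C)$ and the
selection used in Lemma \ref{select}, $\hat X$ is, on an extension, the state of
an admissible control $u'$. As in 2), the processes $G^j=V_j(\cdot,\hat X)$
satisfy
\[
dG^j=-h^jds+Z^jdW+dR^j,\qquad h^j_s=f(s,\hat X_s,G^j_s,Z^j_s,u'_s),
\]
with $R^j$ increasing and $Z^j$ in the range of $\sigma^*(s,\hat X_s,u'_s)$. By
(\ref{est}) applied to $-G^j$, the sequences $(Z^j)$ and $(h^j)$ are bounded in
$\HR^2$. Let $(Z',h)$ be a weak limit along a subsequence; $Z'$ still lies in that
range. For each $s$ we have $G^j_s\to\hat Y_s$ in $L^2$. Hence the continuous
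process $\hat Y-\hat Y_t+\int h\,ds-\int Z'dW$ is, at each time, the weak limit of
$R^j$, and so it is increasing. The uniqueness of the semimartingale decomposition
gives $\hat S=\int Z'dW=\int p'\cdot d\hat N$ for some $p'$, as claimed.

By (\ref{br2}), $\kappa_s(a)p'_s=\kappa_s(\sigma z)$. We may thus replace $p'_s$
by
\[
\bar p(s,\hat X_s)=\kappa_s(a)^+\kappa_s(\sigma z).
\]
The bracket of $\hat S-\int\bar p\cdot d\hat N$ is zero, so
$\kappa_s(|z-\sigma^*\bar p|^2)=0$ a.e. Therefore $\hat X$, $\hat Y$, the marginal
of $\kappa_s$ on $U$, and $\bar p$ form an averaged solution with
$\hat Y_t=V(t,x)$. The variables $\hat Y_s$, $\bar p$ and $k_s$ are a.e.\ Borel
functions of $(s,\hat X_s)$. Lemma \ref{select} now gives the optimal feedback.
\epf

\pf{ of Corollary \ref{relax}} The relaxed data satisfy (A1) and (A2). Indeed,
$\tilde f$ is $L$-Lipschitz because $\sum_i\sqrt{\lambda_i}|z_i|\le|z|$. Each of
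its terms is lower semicontinuous where $\lambda_i>0$, and tends to $0$ with
$\lambda_i$, locally uniformly in $x$. At $z=\tilde\sigma^*p$ we have
$\tilde f=\sum_i\lambda_if(s,x,y,\sigma^*(s,x,v_i)p,v_i)$. By Carath\'eodory's
theorem, the set $\KR$ of the relaxed problem is thus the convex hull of the
original one. So $(C)$ holds and Theorem \ref{main} applies. \epf

\pf{ of Theorem \ref{coupled}} 1) We know that $\tilde V\le V\le V^0$. The proof
of the continuity in Proposition \ref{pen} 1) uses only the Lipschitz property and
the linear growth of the data. Hence $\tilde V$ is continuous, with linear growth.
By the comparison principle it suffices to show that $\tilde V$ is a viscosity
supersolution of (\ref{hjb}). Note that the relaxed problem has the same
Hamiltonian as the original one.

Let $\varphi$ be a smooth function touching $\tilde V$ from below at $(t,x)$, with
$t<T$. Suppose that the left side of (\ref{hjb}), evaluated on $\varphi$, is
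larger than some $\varepsilon>0$ near $(t,x)$. Take an optimal relaxed control,
and let $\tau$ be the exit time of $(s,X_s)$ from a small neighbourhood of
$(t,x)$. By It\^o's formula, $G_s=\varphi(s,X_s)$ satisfies (\ref{sub}) on
$[t,\tau]$ with $dR\ge\varepsilon\,ds$. Moreover
$Y_\tau=\tilde V(\tau,X_\tau)\ge G_\tau$. So (\ref{lin}) gives $Y_t>G_t$, a
contradiction.

2) We decouple the system by an exact penalization. Take controls
$(v,\pi)\in U\times\bar B_\ell$ and the coefficients
\[
\sigma'=\sigma(s,x,w(s,x),v),\qquad b'=b(s,x,w(s,x),\sigma'^*\pi,v),\qquad
f^\Lambda=f(s,x,y,z,v)+\Lambda|z-\sigma'^*\pi| .
\]
They define a decoupled problem satisfying (A3). Let $\Lambda_0$ be $\ell$ times
the Lipschitz constant of $b$ in $z$. If $\Lambda\ge\Lambda_0$ and $|p|\le\ell$,
the minimum over $\pi$ of $b'\cdot p+\Lambda|\sigma'^*(p-\pi)|$ is attained at
$\pi=p$. Test functions for $w$ have gradients in $\bar B_\ell$ at their contact
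points. So $w$ is a viscosity solution of the equation of the new problem. By 1)
and uniqueness, $w$ is both its value and its relaxed value, for every
$\Lambda\ge\Lambda_0$.

Fix $\Lambda=\Lambda_0+1$. Along any optimal control, relaxed or not, the penalty
term vanishes a.e. Otherwise, by (\ref{lin}), the same control would cost less
than $w(t,x)$ with positive probability when $\Lambda=\Lambda_0$.

Corollary \ref{relax} provides an optimal relaxed feedback
$(\lambda_i,v_i,\pi_i)_{i\le n}$ with $Y_s=w(s,X_s)$ and
$Z_s=\tilde\sigma^*\bar p(s,X_s)$. We replace $\bar p$ by its orthogonal
projection on the range of $\tilde\sigma$. Lemma \ref{lip}, applied to $w$, then
shows that $|\bar p|\le\ell$. The vanishing of the penalty means that
\[
\sigma'^*(s,X_s,v_i)\pi_i=\sigma'^*(s,X_s,v_i)\bar p(s,X_s)
\qquad\mbox{whenever }\lambda_i>0 .
\]
Consequently, the averaged solution defined by
$q_s=\sum_i\lambda_i\delta_{(v_i,\pi_i)}$ has $k_s$ in the convex hull of the set
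$\KR(s,X_s,w(s,X_s),\bar p)$ of the coupled system. By assumption this set is
convex. It is contained in the corresponding set of the penalized problem, as one
sees by taking $\pi=\bar p$. So (\ref{bary}) holds, and Lemma \ref{select} gives
an optimal feedback $(u_s,\pi_s)$ with $M=0$ and $Y_s=w(s,X_s)$. Its penalty
vanishes, that is, $Z_s=\sigma'^*\pi_s$. Hence $(X,Y,Z,u)$ solves the coupled
system. \epf

\section{Discussion of the Convexity Assumption}

In \cite{blrt} the data are bounded, Lipschitz, Markovian and time-independent,
and $m=d$. Let $\ell$ be the Lipschitz constant of $V$. Assumption $(H)$ involves
a constant $K_0\ge\ell\sup|\sigma|$. It requires, for each $(x,y)$, a compact set
$A\subset\R^d\times\R^d\times U$ which contains every $(\sigma^*(x,v)p,0,v)$ with
$|\sigma^*(x,v)p|\le K_0$, and such that the set
\begin{equation}\label{H}
\big\{\big(a(x,v),\ \sigma(x,v)z,\ |z|^2+|\theta|^2,\ b(x,v),\ f(x,y,z,v)\big)\
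\big|\ (z,\theta,v)\in A\big\}
\end{equation}
is convex.

\begin{proposition}\label{compH}
1) If $(H)$ holds, then $\KR(x,y,p)$ is convex for all $(x,y)$ and $|p|\le\ell$.

2) Let $\sigma$ be the identity and $f=g(z)+h(v)$. Then $(H)$ forces $g$ to be
affine on $\bar B_{K_0}$, whereas $(C)$ puts no restriction on $g$.
\end{proposition}

\pf{} 1) Take a convex combination of points of (\ref{H}) associated with triples
$(\sigma^*(x,v_i)p,0,v_i)$, and call $\bar a$ its first entry. Its second and
third entries are $\bar ap$ and $p\cdot\bar ap$. By $(H)$ it is associated with
some $(z,\theta,v)\in A$. Then
\[
|z-\sigma^*(x,v)p|^2+|\theta|^2
=p\cdot\bar ap-2\,p\cdot\bar ap+p\cdot\bar ap=0 .
\]
So $z=\sigma^*(x,v)p$, and the convexity of $\KR(x,y,p)$ follows.

2) Let $z_1,z_2\in\bar B_{K_0}$, with midpoint $\bar z$, and let $v\in U$.
Consider the midpoint of the points of (\ref{H}) associated with $(z_1,0,v)$ and
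$(z_2,0,v)$. By $(H)$ there is $v'\in U$ with
\[
g(\bar z)+h(v')=\tfrac12\big(g(z_1)+g(z_2)\big)+h(v).
\]
Choosing for $v$ first a minimizer and then a maximizer of $h$, we find
$g(\bar z)=\frac12(g(z_1)+g(z_2))$. On the other hand, $g$ only translates the set
$\KR$. \epf

The condition of \cite{bkmm} also implies that of Theorem \ref{coupled} in their
setting. There $a$ is invertible and uncontrolled, so fixing $p$ amounts to taking
a slice of their convex set.

For a particular problem an optimal control may of course exist without any
convexity. But $(C)$ cannot be weakened if existence is required for all costs,
once the state records the accumulated drift and covariance.

\begin{proposition}\label{sharp}
Let $b(v)$, $\sigma(v)$ and $g(z,v)$ be continuous, with $g$ Lipschitz in $z$
uniformly in $v$. Put $\theta=(a,b)$ and add to the state a component $A$ with
$dA_s=\theta(u_s)ds$. The following statements are equivalent.
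\begin{itemize}
\item[(i)] For every $p\in\R^d$, the set
$\{(\theta(v),\rho)\,|\,v\in U,\ \rho\ge g(\sigma^*(v)p,v)\}$ is convex.
\item[(ii)] For every bounded continuous $h$ and every $\Phi(X_T,A_T)$ satisfying
(A2), the problem with driver $g(z,v)+h(s,A_s)$ has an optimal control from
$t=0$, $(X_0,A_0)=0$.
\end{itemize}
\end{proposition}

\pf{} The sets $\KR$ of the enlarged system are affine images of those in (i). So
(i) implies (ii) by Theorem \ref{main}.

Suppose that (i) fails for some $p$, and write $g_p(v)=g(\sigma^*(v)p,v)$. There
is then a point $\bar\theta$ in the convex hull of $\theta(U)$ such that
\[
\bar\rho:=\min\{q(g_p)\,|\,q(\theta)=\bar\theta\}<g_p(v)
\qquad\mbox{whenever }\theta(v)=\bar\theta .
\]
The minimum is over the probabilities $q$ on $U$, and it is attained by a finitely
supported measure $\bar q$. Let $A^b$ be the $b$-component of $A$, let
$\Lambda>T(\bar\rho-\min g_p)$, and choose
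\[
h(s,A_s)=|A_s-s\bar\theta|\wedge1,\qquad
\Phi=p\cdot(X_T-A^b_T)+\Lambda\,1_{\{A_T\ne T\bar\theta\}} .
\]
For any admissible control, subtract the martingale $p\cdot(X-A^b)$ from $Y$ and
linearize $g$ in $z$ around $\sigma^*(u_s)p$. Girsanov's theorem gives a
probability $P'$ equivalent to $P$ such that
\[
Y_0=E^{P'}[\Psi|\FR_0],\qquad
\Psi=\int_0^T\big(g_p(u_s)+h(s,A_s)\big)ds+\Lambda\,1_{\{A_T\ne T\bar\theta\}} .
\]
We have $\Psi>T\bar\rho$ on every path. If $A_T\ne T\bar\theta$, this follows from
the choice of $\Lambda$. If $A_T=T\bar\theta$, then
$\int_0^Tg_p(u_s)ds\ge T\bar\rho$ by the definition of $\bar\rho$. In that case
$\Psi=T\bar\rho$ would force $A_s=s\bar\theta$ for all $s$, hence
$\theta(u_s)=\bar\theta$ and $g_p(u_s)>\bar\rho$ a.e., which is a contradiction.

Finally, consider the deterministic control of period $T/k$ which runs through the
atoms of $\bar q$ for times proportional to their masses. It satisfies
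$A_T=T\bar\theta$ and its cost is $T\bar\rho+O(1/k)$. So the value is $T\bar\rho$,
and it is not attained. \epf

\end{document}
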